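# Reduced density matrices of open scalar fields without divergences to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a formula for the reduced density matrix elements of an open scalar field and prove that it is finite at every order of perturbation theory. It gives the Fock-space matrix elements of any finite set of wave-packet modes at a sharp time, with no master equation and no Markov approximation. It holds in infinite volume for every cubic potential of massive real scalar fields in 3+1 dimensions, at zero or finite temperature, and it allows for initial correlations between system and environment. Besides normal ordering, only two explicit, time-independent counterterms are needed. One of them differs from its vacuum value by a logarithm of the cutoff. For cubic interactions, this resolves the problem of time-dependent divergences left open by Käding and Pitschmann. We also show that counterterms in the Hamiltonian cannot extend the result to all modes at once, or to interactions of higher degree.

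## I. Introduction

An experiment on a quantum field never has access to all degrees of freedom. Whatever is not measured acts as an environment, and the measured part is described by a reduced density matrix [1,2]. This matrix is usually obtained from a master equation. Käding and Pitschmann [3], building on Ref. [4], showed how to avoid that step. They expressed its Fock-space elements at a time $t$ directly through the Feynman–Vernon influence functional [5], for any particle number and without the Markov approximation.

Their formula is formal. For the interaction $\phi\chi^2$ in 3+1 dimensions, the example of Ref. [3], it diverges already at second order, both with the volume and in the ultraviolet. The divergent terms depend on $t$, and their renormalization was left open. The method has since been developed further [6], but a recent application still works at tree level and discards the disconnected diagrams [7].

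Divergences caused by sharp initial and final times go back to Stueckelberg [8]. In real time they have been treated at low order. Ref. [4] subtracts them with time-dependent counterterms, and Refs. [9–11] analyse them in second-order master equations. Chaykov et al. [12] found that the usual counterterms suffice for the one-loop propagator of four-dimensional $\phi^3$ theory; see also Ref. [13]. Garny and Reinosa [14] renormalized the $\phi\chi^2$ model in 4+1 dimensions, with a one-loop self-energy and no backreaction, by adding a three-point correlation to the initial state.

All-order results are known for Euclidean theories with a boundary [15,16], but they do not settle the real-time problem. Switching on the interaction produces real particles of arbitrarily high momentum, which propagate and rescatter at all later times. We will see that these particles even change a bulk counterterm. To our knowledge, no all-order finiteness result has been available for these density matrices.

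Here we prove one. We trace out the environment together with the unobserved modes of the system field, and express the remaining matrix through connected graphs. Theorem 1 states that, for every cubic potential, this matrix has a limit at every order when the volume and the ultraviolet cutoff go to infinity. The Hamiltonian is time-independent, and the initial state need not factorize. Proposition 2 shows that neither the trace over unobserved modes nor the restriction to cubic potentials can be dropped.

We use several standard tools: the closed time path [17,18], the Cahill–Glauber expansion [19], skeleton graphs [20] and multiscale power counting [21,22]. The use of a phase-space bound to improve power counting is familiar from many-fermion theory [23]. The new ingredients are a bound on the self-energy between non-resonant waves, which reproduces itself from order to order, and a sharper bound on time-integrated tadpoles.

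Sec. II contains the derivation. Sec. III applies the result to the model of Ref. [3], and Sec. IV concludes.

## II. Derivation

Secs. II A and II B fix the setting and state the main estimate. It is proved in Secs. II C–II E and applied to density matrices in Sec. II F. Sec. II G establishes the limits of the result.

### A. Density matrices of wave-packet modes

We consider finitely many real scalar fields $\phi_A$ with masses $m_A>0$ and energies $E^A_{\mathbf k}$. Any of them may belong to the environment. We write $\int_{\mathbf k}=\int d^3k/(2\pi)^3$, sum over repeated field labels, and normalize $[a_{A,\mathbf k},a^\dagger_{B,\mathbf k'}]=(2\pi)^3\delta_{AB}\delta^{(3)}(\mathbf k-\mathbf k')$. An arbitrary reference mass serves as the unit, and $\omega_{\mathbf k}=\sqrt{\mathbf k^2+1}$. Thus $E^A_{\mathbf k}-\omega_{\mathbf k}=O(1/\omega_{\mathbf k})$.

The Hamiltonian is $H_0+V$, where $H_0$ is free and

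$$
V=\int d^3x\,:\!\Big[\frac g6\lambda_{ABC}\phi_A\phi_B\phi_C+\frac12\delta m^2_{AB}\phi_A\phi_B+J_A\phi_A\Big]\!:\,. \tag{1}
$$

The tensor $\lambda$ is real and symmetric, and normal ordering refers to the free vacuum.

There are two regulators. Each mode in $V$ is multiplied by $c_{\mathbf k}=c(|\mathbf k|/\Lambda)$, where $c$ is Lipschitz and compactly supported, $0\le c\le1$ and $c(0)=1$. The integrand is also multiplied by a smooth, compactly supported function of $\mathbf x/L$ that equals one at the origin.

To specify the counterterms, define the two-particle spectral measure by

$$
\int d\mu_{\mathbf k}(E)\,F(E)=\int_{\mathbf q}\frac{c_{\mathbf q}^2c_{\mathbf k+\mathbf q}^2}{4\omega_{\mathbf q}\omega_{\mathbf k+\mathbf q}}F(\omega_{\mathbf q}+\omega_{\mathbf k+\mathbf q}). \tag{2}
$$

Without the cutoff it is the usual two-body phase space, $\sqrt{1-4/(E^2-\mathbf k^2)}\,dE/16\pi^2$ on $E\geq\sqrt{\mathbf k^2+4}$. In particular, $d\mu_{\mathbf k}\le dE/16\pi^2$. With $K_{AB}=\frac12\lambda_{ACD}\lambda_{BCD}$ we set

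$$
\delta m^2_{AB}=g^2K_{AB}\int_{\mathbf q}\frac{c_{\mathbf q}^4}{4\omega_{\mathbf q}^3},\qquad
J_A=-\frac{g^3}2\lambda_{ABC}K_{BC}\int_{\mathbf k}c_{\mathbf k}^4X_{\mathbf k}, \tag{3}
$$

where

$$
X_{\mathbf k}=\int\frac{d\mu_{\mathbf k}(E)}{\omega_{\mathbf k}^2(E+\omega_{\mathbf k})^2}+\frac{Y_{\mathbf k}}{2\omega_{\mathbf k}^3},\qquad
Y_{\mathbf k}=\int\frac{d\mu_{\mathbf k}(E)}{E+\omega_{\mathbf k}}-\int\frac{d\mu_{\mathbf 0}(E)}E. \tag{4}
$$

Let $\langle\cdot\rangle_\beta$ be a product of free thermal states, one for each field. The temperatures may differ and may vanish. We admit all normalized initial states

$$
\langle \hat X\rangle_{\rm in}=\sum_r\langle \hat P_r^\dagger \hat X\hat P_r\rangle_\beta. \tag{5}
$$

The sum is finite, and the $\hat P_r$ are polynomials in the ladder operators of all fields, smeared with Schwartz functions. These states can be entangled between system and environment.

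We observe $N$ modes $b_j=\int_{\mathbf k}\overline{f_{j,A}(\mathbf k)}\,a_{A,\mathbf k}$ with orthonormal Schwartz wave functions $f_j$. For occupation numbers $\mathbf n,\mathbf n'\in\mathbb N_0^N$, the reduced density matrix is

$$
\rho_{\mathbf n;\mathbf n'}(t)=\big\langle U^\dagger(t)\,|\mathbf n'\rangle\langle\mathbf n|\,U(t)\big\rangle_{\rm in}. \tag{6}
$$

Here $|\mathbf n'\rangle\langle\mathbf n|$ acts as the identity on all other modes, and the evolution operator $U(t)$ is understood as its Dyson series. The Cahill–Glauber expansion [19] reads

$$
|\mathbf n'\rangle\langle\mathbf n|=\int\frac{d^{2N}z}{\pi^N}\,e^{-|z|^2}\mathcal L_{\mathbf n\mathbf n'}(z)\,e^{z\cdot b^\dagger}e^{-\bar z\cdot b}, \tag{7}
$$

where $\mathcal L_{\mathbf n\mathbf n'}(z)=\langle\mathbf n|e^{-z\cdot b^\dagger}e^{\bar z\cdot b}|\mathbf n'\rangle$ is a polynomial in $z$ and $\bar z$. It therefore suffices to control correlation functions of ladder operators at the times $0$ and $t$ in the state $\langle\cdot\rangle_\beta$.

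### B. The closed time path

We parametrize the path $\mathcal C$ by $s\in[0,2t]$, with physical time $\tau=\tau(s)=t-|t-s|$. Thus $d\tau=\pm ds$ on the two branches. We abbreviate $\tau'=\tau(s')$ and $\tau_i=\tau(s_i)$. For two points, $\tau_>$ and $\tau_<$ are the times at the larger and the smaller parameter. The operators $\hat P_r$, the observable and $\hat P_r^\dagger$ sit at $s=0$, $t$ and $2t$.

By Wick's theorem, correlation functions are sums of graphs with the propagator $G^\beta=G^{\rm vac}+G^{\rm th}$, where

$$
G^{\rm vac}_{AB}=\delta_{AB}\frac{e^{-iE(\tau_>-\tau_<)}}{2E},\qquad
G^{\rm th}_{AB}=\delta_{AB}\frac{\cos E(\tau-\tau')}{E\,(e^{\beta_AE}-1)},\qquad E=E^A_{\mathbf k}. \tag{8}
$$

Graphs without external operators cancel because $U^\dagger U=1$. In every other connected graph we can let $L\to\infty$ at fixed $\Lambda$. Indeed, the vertices carry approximate delta functions of linearly independent momentum sums, and the rest of the integrand is continuous and compactly supported. From now on $L=\infty$.

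Let $G$ be the full connected propagator and $v_A(\tau)$ the mean field, both for the initial state $\langle\cdot\rangle_\beta$. With products denoting integration along $\mathcal C$, the Dyson equations are

$$
G=G^\beta+G^\beta\Sigma G=G^\beta+G\Sigma G^\beta. \tag{9}
$$

A connected graph with $\nu$ cubic vertices and $\ell$ internal lines has $e=3\nu-2\ell$ legs. We call it a *skeleton* if $e\ge2$ and all its proper connected subgraphs have at least three legs. The usual resummation of tadpoles and self-energy insertions gives

$$
\Sigma_{AB}=-ic_{\mathbf k}^2\big(\delta m^2_{AB}+g\lambda_{ABC}v_C\big)\delta_{\mathcal C}(s,s')+\big(\text{two-leg skeletons with lines }G\big). \tag{10}
$$

Two facts follow directly from the definition. A two-leg skeleton is either the one-loop graph or has $\nu\ge4$ and no double lines. If its two legs are joined, the resulting graph stays connected when any two lines are deleted.

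The mean field obeys $\ddot v_A+m_A^2v_A=-T_A$ with vanishing initial data, where

$$
T_A=J_A+\delta m^2_{AB}v_B+\frac g2\lambda_{ABC}\Big[v_Bv_C+\int_{\mathbf k}c^2_{\mathbf k}\,(G-G^{\rm vac})_{BC}(\mathbf k;s,s)\Big]. \tag{11}
$$

Writing $\omega=\omega_{\mathbf k}$, we split off the fast oscillation of the propagator:

$$
G_{AB}=G^0\,\big[\delta_{AB}+R_{AB}(\mathbf k;s,s')\big],\qquad G^0=\frac{e^{-i\omega(\tau_>-\tau_<)}}{2\omega}. \tag{12}
$$

The product here is pointwise. When this sum is inserted into a graph, each line becomes either *plain* (factor $\delta_{AB}$) or *corrected* (factor $R_{AB}$).

We test the self-energy with

$$
(u_1,\Sigma u_2)=\int_{\mathcal C}d\tau\int_{\mathcal C}d\tau'\,u_1(s)\Sigma(\mathbf k;s,s')u_2(s').
$$

A *wave* is a function $u=e^{i\sigma\omega\tau}\xi(s)$ with $\sigma=\pm$ and $\xi$ of bounded variation. Two waves are *non-resonant* in either of the following cases:

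- Their signs agree.
- For some $s_*$, the $+$ wave is supported in $[0,s_*]$ and the $-$ wave in $[s_*,2t]$.

We denote by $\|\cdot\|_{\rm BV}$ the supremum plus the total variation, and by $\|\cdot\|_{\rm Lip}$ the supremum plus the Lipschitz constant. The notation $x\lesssim y$ means $x\le Cy$, with $C$ independent of $\Lambda\geq1$, of all momenta and of all points on $\mathcal C$. The constant may depend on the order, on $t$, on $\epsilon$ below, and on the parameters of the model.

**Proposition 1.** *At every order in $g$ and for every $\epsilon>0$:*

*(i) $|(u_1,\Sigma u_2)|\lesssim\omega^{-1+\epsilon}\|\xi_1\|_{\rm BV}\|\xi_2\|_{\rm BV}$ for non-resonant waves;*

*(ii) $\|R(\mathbf k;\cdot,\cdot)\|_{\rm Lip}\lesssim\omega^{-1+\epsilon}$;*

*(iii) $\big|\int_0^\tau T_A\big|\lesssim1$ for $0\le\tau\le t$.*

*As $\Lambda\to\infty$, the pairing in (i), the function $R$ and the integral in (iii) converge pointwise, with limits independent of $c$. In (i) the $\xi_i$ may depend on $\Lambda$, provided they converge pointwise with bounded norms.*

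The proof is by induction on the order. At order zero, $\Sigma$ and $T$ vanish and (ii) follows from Eq. (8). At each higher order, $\Sigma$ and $T$ involve only quantities of lower order, while $R$ involves in addition $\Sigma$ of the same order. Statement (iii) implies that $v$ converges and that $\|v\|_{\rm Lip}\lesssim1$, because

$$
v_A(\tau)=-\int_0^\tau d\tau_1\cos[m_A(\tau-\tau_1)]\int_0^{\tau_1}T_A .
$$

Convergence will follow from the bounds. After the counterterms are combined with their graphs, each contribution is a sum of integrals over bounded domains, with bounded and pointwise convergent integrands. We bound these integrals by a summable sequence that is independent of $\Lambda$, so dominated convergence applies.

### C. Time and momentum integrals

Fix finitely many points of $\mathcal C$, including $0$, $t$ and $2t$, and call them *walls*. The time integrations of a graph split into finitely many *cells*. In a cell the vertices are ordered, $s_1<\dots<s_\nu$, and each is confined to a given interval between consecutive walls. Up to a sign, a cell contributes

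$$
I=\int_{\rm cell}d^\nu s\;F(s)\exp\Big(i\sum_i\Delta_i\tau_i\Big), \tag{13}
$$

where $F$ is the product of the factors $R$.

The frequency $\Delta_i$ is the sum of the energies $\omega_l$ of the lines joining vertex $i$ to later vertices, minus those of the lines joining it to earlier ones. An attached wave adds $\sigma\omega$. Hence $S_i=\Delta_1+\dots+\Delta_i$ is the total energy of the lines joining the first $i$ vertices to the others, plus the frequencies of the waves attached to the first $i$ vertices.

**Lemma 1.** *(a) For every $i$, $|I|\lesssim\|F\|_{\rm Lip}/(1+|\Delta_i|)$.*

*(b) If $F=1$ and $|i-j|\ge2$, then $|I|\lesssim(1+|\Delta_i|)^{-1}(1+|\Delta_j|)^{-1}$.*

*(c) If $F=1$, then $\Delta_iI$ is, up to phases, a sum of two cell integrals in $\nu-1$ variables. In each, $s_i$ is either fixed at a wall or identified with a neighbour in the same interval, whose frequency then increases by $\Delta_i$.*

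*Proof.* For (a), integrate by parts in $s_i$. For (c), perform that integration. For (b), fix all other variables. Then $s_i$ and $s_j$ run over independent intervals, and their integrals factorize. ∎

Next we assign to each line the *scale* $h_l\in\mathbb N_0$ defined by $2^{h_l}\le\omega_l<2^{h_l+1}$. Let $P$ and $Q$ be the smallest and the largest of the numbers $2^{h_l}$. There are $O(\ln^\ell 2Q)$ assignments with a given $Q$. For two-leg skeletons with external momentum $\mathbf k$ we also set

$$
P_{\mathbf k}=\min(P,\omega),\qquad Q_{\mathbf k}=\max(Q,\omega).
$$

Let $\Omega$ be the integral of $\prod_l\omega_l^{-1}$ over the loop momenta compatible with the scales.

**Lemma 2.** *A skeleton with at least three legs has $\Omega\lesssim1$. A two-leg skeleton has $\Omega\lesssim PP_{\mathbf k}/\omega\le P$.*

*Proof.* Go through the lines in order of decreasing scale, and put a line into a spanning tree whenever it closes no loop. Use the momenta of the other lines as loop variables. Each ranges over a volume $O(2^{3h_l})$.

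Consider a connected component $\gamma$ of the lines with $h_l\ge h$. By construction it contains exactly $\ell(\gamma)-\nu(\gamma)+1$ loop variables. Since $3(\ell-\nu+1)-\ell=3-e$, we obtain

$$
\Omega\lesssim\prod_{l\notin{\rm tree}}2^{3h_l}\prod_l2^{-h_l}=\prod_{h\ge1}\prod_\gamma2^{3-e(\gamma)}. \tag{14}
$$

This proves the first claim.

For a two-leg skeleton, the values of $h$ with $2^h\le P$ contribute $P$ in total, and all other factors are at most one. Every cut separating the two legs carries the momentum $\mathbf k$. The two external vertices are therefore joined by a path of lines with $\omega_l\gtrsim\omega$. For $P<2^h\lesssim\omega$, the component containing this path is a proper subgraph with $e\ge4$. These scales supply the factor $P_{\mathbf k}/\omega$. ∎

**Lemma 3.** *Consider a graph without double lines. Suppose that it has no legs, or has two legs carrying waves and satisfies $Q\ge C\omega$ with $C$ large. If $F=1$, then $|I|\lesssim Q^{-2}$.*

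*Proof.* We may assume that $Q$ is large. Call a line hard if its momentum exceeds $Q/(4\ell)$. By momentum conservation, the hardest line cannot be the only hard line in a cut. It therefore lies on a cycle of hard lines, and this cycle has at least three vertices.

If the earliest of them has position $a$, then $S_a\gtrsim Q$ and $S_{a+1}\gtrsim Q$. On the other hand, $S_0=0$, and $|S_\nu|$ vanishes or is at most $2\omega$. Thus $|\Delta_i|\gtrsim Q$ for some $i\le a$ and $|\Delta_j|\gtrsim Q$ for some $j\ge a+2$. Now apply Lemma 1(b). ∎

**Lemma 4.** *For $\Phi\ge0$, $\kappa\ge1$ and any choice of signs,*

$$
\int_{|\mathbf q|\le\kappa}d^3q\;\Phi(\pm\omega_{\mathbf q}\pm\omega_{\mathbf q+\mathbf p})\lesssim\frac{\kappa^3}{\min(\kappa,|\mathbf p|)}\int_{\mathbb R}dx\,\Phi(x). \tag{15}
$$

*Proof.* Put $x_1=\omega_{\mathbf q}$ and $x_2=\omega_{\mathbf q+\mathbf p}$. After the azimuthal integration, $d^3q=2\pi x_1x_2\,dx_1dx_2/|\mathbf p|$. Use $x_1\lesssim\kappa$ and $x_2\lesssim\kappa+|\mathbf p|$, and integrate over $x_2$ first. ∎

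### D. The self-energy and the propagator

We first prove statement (i). A function of bounded variation on an interval is a superposition of indicator functions of subintervals, with total weight at most its BV norm. We may therefore take $\xi_1$ and $\xi_2$ to be indicator functions. Their endpoints and $s_*$ become walls.

Non-resonance has the following consequence.

(∗) *In every cell there is an interval between consecutive walls whose vertices have a total frequency of modulus $\gtrsim\omega$.*

Indeed, for equal signs all frequencies add up to $\pm2\omega$. For opposite signs, those before $s_*$ add up to at least $\omega$. Moreover, if $Q\gg\omega$, the hardest line makes some $S_i\gtrsim Q$. In all cases, therefore, $\max_i|\Delta_i|\gtrsim Q_{\mathbf k}$.

*The mean-field term.* The integral $\int_{\mathcal C}d\tau\,u_1u_2v$ vanishes for opposite signs. For equal signs it is $O(1/\omega)$ by Lemma 1(a).

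*Skeletons with a corrected line.* By induction, $\|F\|_{\rm Lip}\lesssim P^{-1+\epsilon}$. Lemmas 1(a) and 2 bound each scale assignment by $P^\epsilon/Q_{\mathbf k}$. The sum over scales is $O(\omega^{-1+2\epsilon})$, which suffices because $\epsilon$ is arbitrary.

*Plain skeletons with $Q\le C\omega$.* In the interval provided by (∗), mark a vertex of largest $|\Delta_i|$. The line treated last in the proof of Lemma 2 has scale $P$, and its momentum $\mathbf q$ is a loop variable. Let $w$ be an unmarked endpoint of this line. We claim that

$$
|I|\lesssim\frac1{\omega\,(1+|\Delta_w|)}. \tag{16}
$$

If $|\Delta_w|<1$, apply Lemma 1(a) to the marked vertex. Otherwise apply Lemma 1(c) to $w$. Fixing $w$ at a wall leaves the marked vertex untouched, and merging $w$ with a neighbour preserves the total frequency of each interval. In both cases a frequency of modulus $\gtrsim\omega$ remains, and Lemma 1(a) gives Eq. (16). Since the choice of $w$ can depend on the momenta, we add the bounds for both endpoints.

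The loop momentum $\mathbf q$ passes through exactly two lines at $w$. The third momentum $\mathbf p$ at $w$ is independent of $\mathbf q$. It satisfies $\omega_{\mathbf p}\gtrsim P$, whether it is internal or external. As $|\Delta_w|\lesssim\omega$, Lemma 4 gives

$$
\int_{|\mathbf q|\le2P}\frac{d^3q}{1+|\Delta_w|}\lesssim P^2\ln2\omega .
$$

(For bounded $P$ this is trivial.) This replaces one factor $P^3$ in Eq. (14). Each scale assignment thus contributes $O(\omega^{-1}\ln2\omega)$, and there are $O(\ln^\ell2\omega)$ of them.

*Plain skeletons with $\nu\ge4$ and $Q>C\omega$.* Lemmas 2 and 3 give $P/Q^2\le1/Q$. The sum over scales is $O(\omega^{-1+\epsilon})$.

*The plain one-loop graph and the mass counterterm.* Split both $\mathbf q$-integrals at $|\mathbf q|=C\omega$. The lower part of the graph is covered by Eq. (16). The lower part of the counterterm is $O(\ln2\omega)$, and it multiplies $\int_{\mathcal C}d\tau\,u_1u_2=O(1/\omega)$.

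In the upper part put $E=\omega_{\mathbf q}+\omega_{\mathbf k+\mathbf q}$. Performing the $\tau'$-integration gives

$$
\int_{\mathcal C}d\tau\int_{\mathcal C}d\tau'\,u_1(s)u_2(s')e^{-iE(\tau_>-\tau_<)}=\frac{2E}{i(E^2-\omega^2)}\int_{\mathcal C}d\tau\,u_1u_2+O(E^{-2}). \tag{17}
$$

The remainder comes from the walls. These terms oscillate like $e^{\pm iE\tau}$, so the $\tau$-integration gives a second factor $1/E$. The graph multiplies Eq. (17) by $-g^2K_{AB}c_{\mathbf k}^2$ and integrates it with $d\mu_{\mathbf k}$. For $|\mathbf q|\ge C\omega$,

$$
\frac{c_{\mathbf q}^2c_{\mathbf k+\mathbf q}^2}{4\omega_{\mathbf q}\omega_{\mathbf k+\mathbf q}}\,\frac{2E}{E^2-\omega^2}-\frac{c_{\mathbf q}^4}{4\omega_{\mathbf q}^3}=O\Big(\frac\omega{|\mathbf q|^4}\Big). \tag{18}
$$

Here we used that $c_{\mathbf k+\mathbf q}-c_{\mathbf q}$ is $O(|\mathbf k|/\Lambda)$ and vanishes unless $|\mathbf q|\lesssim\Lambda$. Graph and counterterm therefore have a combined integrand $O(|\mathbf q|^{-4})$, whose integral is $O(1/\omega)$. This proves (i). The same splitting shows that $Y_{\mathbf k}=O(\ln2\omega)$.

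Any function $u$ of bounded variation is a $+$ wave with $\|\xi\|_{\rm BV}\lesssim\omega\|u\|_{\rm BV}$. Hence (i) also gives a crude bound for arbitrary test functions,

$$
|(u_1,\Sigma u_2)|\lesssim\omega^2\|u_1\|_{\rm BV}\|u_2\|_{\rm BV}. \tag{19}
$$

We turn to (ii). By Eq. (12) and the induction hypothesis, $\omega G(\cdot,s')$ is the sum of a $+$ wave supported in $[0,s']$ and a $-$ wave supported in $[s',2t]$. Both have $\|\xi\|_{\rm BV}\lesssim1$. For $E=E^A_{\mathbf k}$, the functions $e_\pm=e^{\pm iE\tau}$ are also waves of bounded norm. For $s\ge s'$ we have

$$
2Ee^{iE\tau}(G^{\rm vac}\Sigma G)(s,s')=Z_++e^{2iE\tau}Z_-, \tag{20}
$$

$$
Z_+=\big(e_+1_{[0,s]},\Sigma G(\cdot,s')\big),\qquad Z_-=\big(e_-1_{[s,2t]},\Sigma G(\cdot,s')\big).
$$

Both pairs of waves in $Z_-$ are non-resonant, so $Z_-=O(\omega^{-2+\epsilon})$. The same holds for $Z_+$ at $s=s'$.

When Eq. (20) is differentiated with respect to $s$, the terms from the limits of integration cancel. Only $\pm2iEe^{2iE\tau}Z_-$ remains. Thus Eq. (20) and its $s$-derivative are $O(\omega^{-1+\epsilon})$ for all $s\ge s'$. Its contribution to $R$ carries the additional factor $(\omega/E)e^{i(\omega-E)\tau-i\omega\tau'}$, which is bounded together with its $s$-derivative. The term $G^{\rm th}\Sigma G$ and its $s$-derivative are exponentially small in $\omega$ by Eq. (19).

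The $s'$-derivative is bounded in the same way, starting from the second form of Eq. (9). The surviving term now pairs $G(s,\cdot)$ with a $+$ wave supported in $[0,s']$, which is again non-resonant. Exchanging $s$ and $s'$ covers the region $s\le s'$. This proves (ii).

At equal arguments, all four pairs of waves in $(G^\beta\Sigma G)(s,s)$ are non-resonant. Replacing the two outer propagators by $G^0$ leaves a remainder with at least one outer factor $R$. Consequently,

$$
(G^\beta\Sigma G-G^0\Sigma G^0)(\mathbf k;s,s)=O(\omega^{-4+2\epsilon}). \tag{21}
$$

### E. The mean field

It remains to prove (iii). In Eq. (11), the terms $v_Bv_C$ and $G^{\rm th}$ give bounded contributions, and so does the difference (21). We are left with $G^0\Sigma G^0$ and the two counterterms. We go through the parts of $\Sigma$ in turn.

*The mean-field term.* Its contribution to $(G^0\Sigma G^0)_{BC}(\mathbf k;s,s)$ is $g\lambda_{BCD}c_{\mathbf k}^2$ times

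$$
-\int_0^\tau d\tau_1\frac{\sin2\omega(\tau-\tau_1)}{2\omega^2}v_D(\tau_1)=-\frac{v_D(\tau)}{4\omega^3}+\int_0^\tau d\tau_1\frac{\cos2\omega(\tau-\tau_1)}{4\omega^3}\dot v_D(\tau_1). \tag{22}
$$

In Eq. (11), the first term cancels $\delta m^2_{AB}v_B$ exactly. The time integral of the second is $O(\omega^{-4})$, which is integrable in $\mathbf k$.

*The plain one-loop graph and the mass counterterm.* The time integrations are elementary. They give $g^2K_{BC}c_{\mathbf k}^2$ times

$$
X_{\mathbf k}-\frac{Y_{\mathbf k}\cos2\omega\tau}{2\omega^3}+\int\frac{d\mu_{\mathbf k}(E)}{\omega^2}\bigg[\frac{\cos(E+\omega)\tau-\cos2\omega\tau}{E^2-\omega^2}-\frac{\cos(E+\omega)\tau}{(E+\omega)^2}\bigg]. \tag{23}
$$

The term $X_{\mathbf k}$ is cancelled exactly by $J_A$. For the others, note that $\sin(x\tau)/x$ and its $x$-derivative are $O(1/\omega)$ for $x\ge2\omega$. Their time integral is therefore bounded by a constant times

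$$
\frac{\ln2\omega}{\omega^4}+\frac1{\omega^3}\int_\omega^\infty\frac{dE}{(1+E-\omega)(E+\omega)}\lesssim\frac{\ln2\omega}{\omega^4},
$$

which is again integrable.

*All other skeletons.* The two outer lines $G^0$ meet at the point $s$, which we call the *root*. We integrate the root over $[0,\tau]$ and add $\tau$ as a wall. The result is a closed graph with $\nu+1$ vertices. We also fix the scale of $\mathbf k$, so that the softest and hardest lines have energies of order $P_{\mathbf k}$ and $Q_{\mathbf k}$.

By Lemma 2, the momentum integrals contribute at most a constant times $\omega^3\omega^{-2}\Omega\lesssim PP_{\mathbf k}$. Some partial sum $S_i$ is $\gtrsim Q_{\mathbf k}$. Lemmas 1(a) and 3 then give the following bounds for each scale assignment.

| Corrected lines | Time integral | Total |
|---|---|---|
| at least two | $P^{-2+2\epsilon}Q_{\mathbf k}^{-1}$ | $Q_{\mathbf k}^{-1+2\epsilon}$ |
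| one | $P^{-1+\epsilon}Q_{\mathbf k}^{-1}$ | $P_{\mathbf k}Q_{\mathbf k}^{-1+\epsilon}$ |
| none, with $\nu\ge4$ | $Q_{\mathbf k}^{-2}$ | $P_{\mathbf k}Q_{\mathbf k}^{-1}$ |

The first row is summable. The other two are summable over the assignments with $P_{\mathbf k}\le Q_{\mathbf k}^{1-\eta}$, for any $\eta>\epsilon$.

It remains to treat $P_{\mathbf k}>Q_{\mathbf k}^{1-\eta}$ with $Q_{\mathbf k}$ large, where all lines have nearly the same scale. The closed graph has $\ell'=3\nu/2+1$ lines and $\nu/2+1$ loops. For *any* spanning tree, the volumes of the loop variables and the factors $1/\omega_l$ therefore give at most a constant times

$$
Q_{\mathbf k}^{\,3\nu/2+3}P_{\mathbf k}^{-\ell'}\le Q_{\mathbf k}^{\,2+\eta\ell'}. \tag{24}
$$

Deleting two lines at a cubic vertex leaves the graph connected, so we may take their momenta $\mathbf p$ and $\mathbf q$ as loop variables. Every partial sum $S_i$ with $1\le i\le\nu$ is $\gtrsim P_{\mathbf k}$. In particular, the first and the last vertex have frequencies of modulus $\gtrsim P_{\mathbf k}$.

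Suppose first that all lines are plain. There are at least five vertices, so we can choose a vertex $w$ that is not the first, the last or the root. If $|\Delta_w|\ge1$, apply Lemma 1(c) to $w$. The first and last frequencies of the resulting integrals are still partial sums $S_i$, up to sign. Lemma 1(b) then gives

$$
|I|\lesssim P_{\mathbf k}^{-2}(1+|\Delta_w|)^{-1}.
$$

For $|\Delta_w|<1$ this follows from Lemma 1(b) directly. Now choose $\mathbf p$ and $\mathbf q$ at $w$. By Lemma 4, the $\mathbf q$-integration gains a further factor $P_{\mathbf k}^{-1}\ln Q_{\mathbf k}$. The total is $O(Q_{\mathbf k}^{2+\eta\ell'}P_{\mathbf k}^{-3}\ln Q_{\mathbf k})$.

Suppose next that exactly one line is corrected, so that $\|F\|_{\rm Lip}\lesssim P_{\mathbf k}^{-1+\epsilon}$. Integrate by parts in $s_1$, which gains $P_{\mathbf k}^{-1}$. There are at least three vertices, so the boundary terms leave the frequency of the last vertex unchanged. For these terms Lemma 1(a) gains a second factor $P_{\mathbf k}^{-1}$.

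A term with $\partial_{s_1}R$ occurs only if the corrected line ends at the first vertex, which is then not the root. Let $\mathbf p$ be the momentum of this line and $\mathbf q$ that of another line at the same vertex. Then $\Delta_1=\omega_{\mathbf p}+\omega_{\mathbf q}+\omega_{\mathbf p+\mathbf q}$. With all other times fixed, the $s_1$-integral is a Fourier transform $\hat\zeta(\Delta_1)$, where $\zeta$ is $\partial_{s_1}R$ restricted to an interval. The function $\zeta$ does not depend on $\mathbf q$. The Cauchy–Schwarz inequality, Lemma 4 and Plancherel's theorem therefore give

$$
\int_{|\mathbf q|\lesssim Q_{\mathbf k}}d^3q\,|\hat\zeta(\Delta_1)|\lesssim Q_{\mathbf k}^{3/2}\Big(\frac{Q_{\mathbf k}^3}{P_{\mathbf k}}\|\zeta\|_2^2\Big)^{1/2}\lesssim Q_{\mathbf k}^3P_{\mathbf k}^{-1/2}\|F\|_{\rm Lip}. \tag{25}
$$

The total is $O(Q_{\mathbf k}^{2+\eta\ell'}P_{\mathbf k}^{-5/2+\epsilon})$.

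Choose $\eta=1/(4\ell'+12)$ and $\epsilon\le\eta/2$. Both totals are then $O(Q_{\mathbf k}^{-1/4})$, which is summable over the scales. This proves (iii) and completes the proof of Proposition 1. ∎

### F. Reduced density matrix elements

We can now state the formula. For an initial state (5) there are smeared ladder operators $O_1,\dots,O_m$ and a polynomial $\mathcal D$ such that

$$
\langle\hat X\rangle_{\rm in}=\mathcal D(\partial_y)\big\langle e^{y_1O_1}\cdots e^{y_lO_l}\,\hat X\,e^{y_{l+1}O_{l+1}}\cdots e^{y_mO_m}\big\rangle_\beta\Big|_{y=0}.
$$

Take $\hat X=U^\dagger e^{z\cdot b^\dagger}e^{-\bar z\cdot b}U$. By the linked-cluster theorem, the expectation value on the right is $e^{W(z,y;t)}$. Here $W$ is the sum of all connected closed-time-path graphs with at least one leg, whose legs end on $z\cdot b^\dagger$, $-\bar z\cdot b$ or $y_iO_i$. Eq. (7) then gives

$$
\boxed{\;\rho_{\mathbf n;\mathbf n'}(t)=\int\frac{d^{2N}z}{\pi^N}\,e^{-|z|^2}\,\mathcal L_{\mathbf n\mathbf n'}(z)\;\mathcal D(\partial_y)\,e^{W(z,y;t)}\Big|_{y=0}\;} \tag{26}
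$$

For a factorized initial state, and with both regulators in place, this is the partial trace of the density matrix of Ref. [3] over the unobserved system modes. The trace introduces contractions of system fields between the two branches. These are absent in Ref. [3], and they are needed for the vacuum graphs to cancel.

**Theorem 1.** *Consider any interaction (1) with the counterterms (3), any initial state (5), any finite set of modes and any $t\ge0$. Every coefficient in the expansion of $\rho_{\mathbf n;\mathbf n'}(t)$ in powers of $g$ has a finite limit when first $L\to\infty$ and then $\Lambda\to\infty$. The limit is independent of the cutoff profiles and is given by Eq. (26) with the limiting $W$. Order by order, the limiting matrices are Hermitian, have unit trace, and are consistent under tracing out further modes.*

*Proof.* We show that every connected function of ladder operators converges, with a bound polynomial in the external momenta.

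Let $u^0(s)$ be the free contraction of an external ladder operator with a field at $s$. It is an exponential times a step function, so its BV norm is polynomially bounded. The full leg solves $u=u^0+G^\beta\Sigma u$. The functions $G^\beta(s,\cdot)$ and $\partial_sG^\beta(s,\cdot)$ also have polynomially bounded BV norms, uniformly in $s$. By Eq. (19) and induction on the order, $u$ converges pointwise and has a polynomially bounded BV norm.

The connected one-point function is $-i\int_{\mathcal C}d\tau\,u^0T$ at zero momentum. It converges by Proposition 1(iii) and an integration by parts. The two-point function is the free contraction plus $(u_1^0,\Sigma u_2)$, which is covered by Proposition 1(i) and Eq. (19).

A function with at least three legs is a sum of skeletons with lines $G$ and legs $u$. Write the legs as superpositions of indicator functions. The hardest line gives a partial sum $S_i\ge Q$, and $\|F\|_{\rm Lip}\lesssim1$ by Proposition 1(ii). Lemmas 1(a) and 2 bound each scale assignment by $Q^{-1}\prod\|u\|_{\rm BV}$, which is summable.

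Since the wave functions are Schwartz functions, the smeared connected functions converge as well. A connected graph of order $g^n$ has at most $n+2$ legs. Each order of $W$ is thus a polynomial in $z,\bar z,y$ with convergent coefficients. At order zero and $y=0$ we have $W=-\langle(z\cdot b^\dagger)(\bar z\cdot b)\rangle_\beta\le0$. Each order of the integrand in Eq. (26) is therefore a fixed decaying Gaussian times a convergent polynomial of bounded degree, and the integral converges.

Hermiticity passes to the limit. An operator whose Weyl characteristic function is a polynomial times a decaying Gaussian is trace class. Tracing out a mode sets the corresponding $z_j$ to zero. At $z=0$ the characteristic function equals $\langle1\rangle_{\rm in}=1$. This gives the last two claims. ∎

### G. Limits of the result

One may ask whether other counterterms, for instance time-dependent ones, could make the density matrix of the entire system field finite, or could handle interactions of higher degree. Both fail at second order, through the mechanism identified by Stueckelberg [8].

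**Proposition 2.** *Let the initial state be the vacuum and let $t>0$. Consider a normal-ordered polynomial interaction of degree $d\ge3$ with coupling $g$, and let $\phi$ be a field occurring in its terms of degree $d$. Allow arbitrary Hermitian counterterms, possibly nonlocal and time-dependent, provided that those of order $g$ have degree less than $d$. At order $g^2$, for large $\Lambda$ and sufficiently large $L$:*

*(a) If $d=3$, the probability of finding at least one $\phi$-particle exceeds a positive constant times $L^3\Lambda$.*

*(b) If $d\ge4$, the probability that a given mode of $\phi$ is occupied exceeds a positive constant times $\Lambda^{2d-7}$.*

*Proof.* Let $g\psi$ be the first-order correction to the state, and let $\Pi$ project onto the event in question. Since $\Pi$ annihilates the vacuum, the probability at order $g^2$ is $g^2\|\Pi\psi\|^2$. Since $\Pi$ commutes with the particle number, we may keep only the $d$-particle component $\psi_d$. The counterterms do not affect this component. In case (b) we also use $\|\Pi\psi_d\|^2\ge\|b\psi_d\|^2/d$.

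As $L\to\infty$, the resulting lower bounds are positive combinations of integrals

$$
\int_{\mathbf q_1\dots\mathbf q_{n-1}}\;\prod_{i=1}^n\frac{c^2_{\mathbf q_i}}{E_{\mathbf q_i}}\;\frac{\sin^2(\mathcal Et/2)}{\mathcal E^2}. \tag{27}
$$

Here the sum of the $n$ momenta is fixed, and $\mathcal E$ is the energy of all $d$ particles. In case (a), $n=3$ and there is a prefactor proportional to $L^3$. In case (b), $n=d-1$ and the total momentum is averaged over the mode.

Restrict the integral to a conical shell in which all $n$ momenta are of order $\Lambda$ and $c\ge1/2$. Along the rays of the cone, $\mathcal E$ increases at a rate bounded above and below, so the mean of the squared sine is bounded below. Hence Eq. (27) is at least a positive constant times $\Lambda^{3(n-1)-n-2}=\Lambda^{2n-5}$. ∎

## III. The $\phi\chi^2$ toy model

### A. The model

The example of Ref. [3] has a system field $\phi$ of mass $M$, an environment $\chi$ of mass $m$, and the potential $\frac g2\phi\chi^2$ with $g=\alpha m$. We take $m$ as the reference mass. Then $K_{\phi\phi}=1/2$ and $K_{\chi\chi}=1$, and the non-vanishing counterterms are

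$$
\delta M^2=g^2\int_{\mathbf q}\frac{c_{\mathbf q}^4}{8\omega_{\mathbf q}^3},\qquad\delta m^2=2\,\delta M^2,\qquad J_\phi=-\frac{g^3}2\int_{\mathbf k}c_{\mathbf k}^4X_{\mathbf k}. \tag{28}
$$

The mass counterterms have their usual divergent parts. The linear counterterm does not. In the perturbative interacting vacuum, and up to terms integrable in $\mathbf k$, the quantity $X_{\mathbf k}$ would be replaced by the Euclidean integral

$$
\int\frac{dk_4}{2\pi}\frac1{(k_4^2+\omega^2)^2}\bigg[\int\frac{2E\,d\mu_{\mathbf k}}{k_4^2+E^2}-\int\frac{2\,d\mu_{\mathbf 0}}E\bigg]=X_{\mathbf k}-\int\frac{d\mu_{\mathbf k}}{2\omega^2(E+\omega)^2}.
$$

For $m\ll|\mathbf k|\ll\Lambda$, the last integral behaves like $1/(64\pi^2|\mathbf k|^3)$. Therefore

$$
J_\phi-J_\phi^{\rm vac}\simeq-\frac{g^3}{256\pi^4}\ln\Lambda. \tag{29}
$$

The difference comes from the $\chi$-particles produced at the initial time, whose occupation numbers fall off only like $g^2/(64\pi^2\mathbf k^2)$. With $J_\phi^{\rm vac}$ in place of $J_\phi$, the mean field would contain the divergent term

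$$
-\frac{g^3\ln\Lambda}{256\pi^4M^2}\,(1-\cos Mt).
$$

Vacuum renormalization thus works through second order, in agreement with Refs. [10,12], and fails at third order. By Theorem 1, no further adjustment is needed at any higher order.

### B. Density matrix elements

The second-order results of Ref. [3] contain three kinds of divergent terms.

1. The tadpoles $\Delta^{\rm F}_{zz}$ are removed by normal ordering.
2. The term linear in $t$ has the divergent part $\frac{ig^2t}{16E^\phi_{\mathbf p}}\int_{\mathbf q}\omega_{\mathbf q}^{-3}$. It is cancelled by the contribution $-i\,\delta M^2t/(2E^\phi_{\mathbf p})$ of the mass counterterm.
3. The vacuum graph $\aleph(t)$ is, after normal ordering, minus the probability in Proposition 2(a). No admissible counterterm removes it, but it cancels when the unobserved modes are traced out.

As an example, start at zero temperature with one $\phi$-particle in a normalized wave packet $f$, and observe the freely evolved packet at time $t$. At first order the interaction either absorbs this particle or creates another one, in both cases producing a $\chi$-pair. We square these amplitudes and sum over all unobserved states. Through second order this gives

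$$
\rho_{0;0}=p_-,\qquad\rho_{1;1}=1-p_--2p_+,\qquad\rho_{2;2}=2p_+, \tag{30}
$$

where the factor $2$ is due to Bose enhancement and

$$
p_\pm(t)=\frac{g^2}{16\pi^2}\int_{\mathbf k}\frac{|f(\mathbf k)|^2}{E^\phi_{\mathbf k}}\int_{\sqrt{\mathbf k^2+4m^2}}^\infty dE\,\sqrt{1-\frac{4m^2}{E^2-\mathbf k^2}}\;\frac{\sin^2[(E\pm E^\phi_{\mathbf k})t/2]}{(E\pm E^\phi_{\mathbf k})^2}. \tag{31}
$$

Both integrals converge and vanish at $t=0$. The quantity $p_-$ is the decay term found in Ref. [3]. In $\rho_{1;1}$, the divergent $\aleph(t)$ no longer appears, and particle production enters only through the finite quantity $p_+$.

## IV. Conclusions and outlook

We have shown that reduced density matrix elements of an open scalar field in 3+1 dimensions can be computed directly, and without divergences, to all orders. Eq. (26) applies to every cubic potential, to any finite set of wave-packet modes with arbitrary occupation numbers, and to thermal and correlated initial states of the form (5). The counterterms (3) are independent of the time, the temperatures, the modes and the choice of state within this class.

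The time-dependent divergences of Ref. [3] thus have two origins. Some are removed by normal ordering and constant counterterms. The others count real particles produced in unobserved modes, and disappear when those modes are traced out.

The result is a statement about each coefficient of the perturbation series. We make no claim about convergence of the series, and a cubic potential is of course unbounded below. Our constants also grow with $t$, so that late times require a resummation, and we have assumed that all masses are positive. For quartic interactions, Proposition 2 shows that one must change the initial state or the observables, as is done at low order with the initial-state counterterms of Ref. [12]. An all-order treatment of that case is a natural next step.
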